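\documentclass[10pt,onecolumn,conference]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\RS}{R_{\cal S}}
\newcommand{\RP}{R_{\cal P}}
\newcommand{\KS}{K_{\cal S}}
\newcommand{\KP}{K_{\cal P}}
\newcommand{\F}{{\bf F}}
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{A Short Proof of the Secret Key--Private Key\\
Capacity Theorem for Three Terminals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Three terminals with correlated observations use public discussion to agree on
a secret key, while two of them also agree on a private key that is hidden from
the third. Ye and Narayan bounded the region of achievable rate pairs and
determined it in one case. Zhang, Lai, Liang and Wang settled the other cases.
We give a short, self-contained proof of the whole result. One random binning
scheme reaches every point of the region, without case distinctions,
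time-sharing or single-key capacity theorems. Its rates add up to the entropy
of the source, so that the secrecy and uniformity of both keys follow from the
chain rule.
\end{abstract}

\section{Introduction}

Maurer \cite{Mau93} and Ahlswede and Csisz\'ar \cite{AhlCsi93} showed how two
terminals can turn correlated observations into a secret key by talking in
public. Csisz\'ar and Narayan \cite{CsiNar04} found the best rate of a single
key for any number of terminals.

Ye and Narayan \cite{YeNar05} asked for two keys from the same discussion: a
{\it secret key} (SK) for terminals ${\cal X}$, ${\cal Y}$, ${\cal Z}$, and a
{\it private key} (PK) for ${\cal X}$ and ${\cal Y}$ about which ${\cal Z}$
learns almost nothing. They gave an outer and an inner bound for the capacity
region, and a condition under which the two agree (see also
\cite[Ch.~3]{Ye05}). Zhang, Lai, Liang and Wang \cite{ZLLW14} then proved that
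the outer bound is always achievable.

These achievability proofs proceed vertex by vertex. The outer bound is a
quadrangle, a pentagon or a hexagon, depending on the source. The vertices on
the axes come from the SK- and PK-capacity theorems, another vertex comes from
\cite{YeNar05}, and the last two come from two schemes in \cite{ZLLW14}.
Time-sharing fills in the rest. At each vertex, an argument for agreement is
followed by a different argument for secrecy.

Our code has the form used in \cite{ZLLW14}: each terminal announces a random
bin index of its observation, and the keys are further bin indices. The
simplification lies in the choice of rates and in the analysis that this choice
permits. First, we merge all the constraints on the PK-rate into one
inequality, from which suitable rates can be read off for every source and
every point of the region. Second, we make the keys slightly too long, so that
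the messages and the keys together determine all the observations. They then
form a nearly optimal compression of the source, which forces them to be nearly
uniform and independent. One union bound thus yields agreement, secrecy and
uniformity.

The tools are known. That a nearly optimal Slepian--Wolf encoder produces a
(weakly) secret key is implicit in \cite{AhlCsi93} and explicit in
\cite{Mur06}; see \cite{WMU10}. A unified scheme was used to simplify the proof
for a different two-key model in \cite{ZLLS15}. Our converse is the usual
monotonicity argument of \cite{Mau93,AhlCsi93}, with the three-terminal
quantity studied in \cite{CMS02}. We prove all that we use, apart from the
basic properties of entropy, Fano's inequality and Hoeffding's inequality.

\section{Statement of Results}

The model and notation are those of \cite{YeNar05}. All random variables (rvs)
take finitely many values, logarithms are to base 2, $I(U\wedge V)$ denotes
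mutual information, and $t^+=\max\{t,0\}$.

Let $(X^n,Y^n,Z^n)$ consist of $n$ i.i.d.\ copies of $(X,Y,Z)$. Terminal
${\cal X}$ sees $X^n$, terminal ${\cal Y}$ sees $Y^n$, and terminal ${\cal Z}$
sees $Z^n$. They take turns broadcasting messages $F_1,F_2,\ldots$, for a
number of rounds that may depend on $n$. Each message is a deterministic
function of its sender's observation and the earlier messages. The whole
transcript is denoted by $\F$. A rv is {\it $\varepsilon$-recoverable} from $V$
if it equals some function of $V$ with probability at least $1-\varepsilon$.

Two functions $\KS,\KP$ of $(X^n,Y^n,Z^n)$, with ranges
${\cal K}_{\cal S},{\cal K}_{\cal P}$, form an {\it $\varepsilon$-(SK, PK)
pair} if:
\begin{itemize}
\item both are $\varepsilon$-recoverable from $(\F,X^n)$ and from $(\F,Y^n)$,
and $\KS$ is also $\varepsilon$-recoverable from $(\F,Z^n)$;
\item they meet the secrecy and uniformity conditions
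\begin{align}
I(\KS\wedge\F)&\le n\varepsilon, &
\log|{\cal K}_{\cal S}|-H(\KS)&\le n\varepsilon, \label{sk}\\
I(\KP\wedge\F,Z^n)&\le n\varepsilon, &
\log|{\cal K}_{\cal P}|-H(\KP)&\le n\varepsilon. \label{pk}
\end{align}
\end{itemize}

{\bf Definition 1}: A nonnegative pair $(\RS,\RP)$ is {\it achievable} if, for
each $\varepsilon>0$ and all large $n$, some communication admits an
$\varepsilon$-(SK, PK) pair with $H(\KS)\ge n(\RS-\varepsilon)$ and
$H(\KP)\ge n(\RP-\varepsilon)$. The achievable pairs form the {\it capacity
region} ${\cal C}_{SP}$.

\medskip
Write
\begin{align*}
A&=I(Z\wedge X,Y), & B&=\min\{I(X\wedge Y,Z),\,I(Y\wedge X,Z)\},\\
C&=\tfrac12[H(X)+H(Y)+H(Z)-H(X,Y,Z)], & D&=I(X\wedge Y|Z).
\end{align*}

{\bf Theorem 1} ({\it Outer bound} \cite{YeNar05}): Every achievable pair
satisfies
\begin{equation}
\RS\le A,\qquad \RP\le D,\qquad \RS+\RP\le B,\qquad 2\RS+\RP\le 2C.
\label{region}
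\end{equation}

{\bf Theorem 2} ({\it Matching inner bound} \cite{YeNar05,ZLLW14}): Every
nonnegative pair satisfying (\ref{region}) is achievable. It suffices for each
terminal to send one message, which depends only on its own observation.

\medskip
The two theorems determine the region. They contain Theorems 2 and 3 of
\cite{YeNar05}, which are parts (i) and (ii) below.

\medskip
{\bf Theorem 3}: ${\cal C}_{SP}$ is the set of nonnegative pairs satisfying
(\ref{region}). In particular, with $\mu=\min\{A,B,C\}$ and
$m=\min\{I(X\wedge Z),I(Y\wedge Z)\}$:
\begin{itemize}
\item[(i)] ${\cal C}_{SP}$ contains all nonnegative pairs with $\RP\le D$ and
$\RS+(\mu-m)\RP/D\le\mu$, where $\RP/D$ is read as $0$ if $D=0$;
\item[(ii)] if $\mu=B$, then ${\cal C}_{SP}$ is the set of nonnegative pairs
with $\RP\le D$ and $\RS+\RP\le B$.
\end{itemize}

\noindent{\it Remark:} It is noted in \cite{YeNar05,ZLLW14} that the methods of
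\cite{MauWol00} allow $n\varepsilon$ to be replaced by $\varepsilon$ in
(\ref{sk}) and (\ref{pk}). Section~\ref{strong} proves this strong form
directly. It is not needed for Theorems 1--3.

\section{Proofs}

\subsection{Proof of Theorem 1}

{\bf Lemma 1}: For rvs $K,U,V,W$, and any $G$ that is a function of $(U,W)$ or
of $(V,W)$,
\begin{align}
H(K|W)&\le I(U\wedge V|W)+H(K|U,W)+H(K|V,W), \label{common}\\
I(U\wedge V|W,G)&\le I(U\wedge V|W). \label{mono}
\end{align}

{\it Proof:} We have $I(K\wedge V|W)\le I(K,U\wedge V|W)\le
I(U\wedge V|W)+H(K|U,W)$, which is (\ref{common}). If $G$ is a function of
$(U,W)$, say, then $I(U\wedge V|W)=I(G,U\wedge V|W)\ge I(U\wedge V|W,G)$.
\done

Take keys as in Definition 1. By uniformity, each range has logarithmic size at
most $n(H(X,Y,Z)+\varepsilon)$. Inequality (\ref{common}), Fano's inequality
and secrecy therefore give
\begin{align}
n(\RS-\eta)&\le I(X^n\wedge Z^n|\F), \label{o1}\\
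n(\RS-\eta)&\le I(Y^n\wedge Z^n|\F), \label{o2}\\
n(\RP-\eta)&\le I(X^n\wedge Y^n|Z^n,\F), \label{o3}
\end{align}
where $\eta=2\varepsilon+2\varepsilon(H(X,Y,Z)+\varepsilon)+2/n$. Using in turn
(\ref{o1}), (\ref{o3}), their sum, the sum of (\ref{o2}) and (\ref{o3}), and
the sum of all three, we obtain, for $W=\F$,
\begin{align*}
n(\RS-\eta)&\le I(Z^n\wedge X^n,Y^n|W),\\
n(\RP-\eta)&\le I(X^n\wedge Y^n|Z^n,W),\\
n(\RS+\RP-2\eta)&\le I(X^n\wedge Y^n,Z^n|W),\\
n(\RS+\RP-2\eta)&\le I(Y^n\wedge X^n,Z^n|W),\\
n(2\RS+\RP-3\eta)&\le H(X^n|W)+H(Y^n|W)+H(Z^n|W)-H(X^n,Y^n,Z^n|W).
\end{align*}
None of the right sides increases when $W$ passes from $(F_1,\ldots,F_{t-1})$
to $(F_1,\ldots,F_t)$. For the first four this is (\ref{mono}), whoever sends
$F_t$. The fifth is symmetric in the terminals, so we may suppose that
${\cal X}$ sends $F_t$. It equals
$I(X^n\wedge Y^n|W)+I(X^n,Y^n\wedge Z^n|W)$, and (\ref{mono}) applies to both
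terms. Hence the five inequalities also hold with $W$ constant. Divide by $n$,
let $n\to\infty$, and then let $\varepsilon\to0$. \done

\subsection{Proof of Theorem 2}

A {\it random binning} assigns to each sequence of length $n$ an independent,
uniformly distributed label from a finite set, independently of the source. The
next lemma is the direct part of the Slepian--Wolf theorem \cite{SleWol73},
proved by Cover's method \cite{Cov75}.

\medskip
{\bf Lemma 2}: Let $(U^n,V^n,W^n)$ consist of i.i.d.\ copies of $(U,V,W)$, let
$\delta>0$, and suppose that
\[
a\ge H(U|V,W),\qquad b\ge H(V|U,W),\qquad a+b\ge H(U,V|W).
\]
Let $\phi,\psi$ be independent random binnings with at least $2^{n(a+\delta)}$
and $2^{n(b+\delta)}$ labels. Then $(U^n,V^n)$ can be decoded from
$(\phi(U^n),\psi(V^n),W^n)$ with an error probability whose average over
$\phi,\psi$ is exponentially small in $n$. If $V$ is constant, $\psi$ is not
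needed.

{\it Proof:} Call a triple of sequences $(u,v,w)$ of positive probability
{\it likely} if
\[
P(u|v,w)\ge2^{-n(a+\delta/2)},\qquad P(v|u,w)\ge2^{-n(b+\delta/2)},\qquad
P(u,v|w)\ge2^{-n(a+b+\delta/2)}.
\]
By Hoeffding's inequality, the true triple is likely except with exponentially
small probability. The decoder looks for a pair $(u,v)$ with the given labels
such that $(u,v,W^n)$ is likely. Fix the true triple. Since conditional
probabilities sum to one, at most $2^{n(a+\delta/2)}$ likely triples differ
from it in $u$ alone, at most $2^{n(b+\delta/2)}$ in $v$ alone, and at most
$2^{n(a+b+\delta/2)}$ in $u$ and $v$ but not $w$. Such a triple has the given
labels with probability at most $2^{-n(a+\delta)}$, $2^{-n(b+\delta)}$ and
$2^{-n(a+b+2\delta)}$, respectively. So a wrong candidate exists with
probability at most $3\cdot2^{-n\delta/2}$. If $V$ is constant, only the first
kind occurs. \done

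{\it The rates.} By the chain rule, $B=D+\min\{I(X\wedge Z),I(Y\wedge Z)\}$ and
$2C=D+I(X\wedge Z)+I(Y\wedge Z)$. Since $s^++t^+=\max\{0,s,t,s+t\}$, the last
three constraints in (\ref{region}) say exactly that
\begin{equation}
\RP+\big(\RS-I(Y\wedge Z)\big)^++\big(\RS-I(X\wedge Z)\big)^+\le D.
\label{one}
\end{equation}
Raising $\RP$ only makes Definition 1 harder to meet, so we may assume equality
in (\ref{one}). Put
\begin{align*}
r_1&=H(X|Y,Z)+\big(\RS-I(Y\wedge Z)\big)^+,\\
r_2&=H(Y|X,Z)+\big(\RS-I(X\wedge Z)\big)^+,\\
r_3&=H(Z)-\RS.
\end{align*}
Then
\begin{gather}
r_1\ge H(X|Y,Z),\qquad r_2\ge H(Y|X,Z),\qquad r_3\ge H(Z|X,Y), \label{single}\\
r_1+r_3\ge H(X,Z|Y),\qquad r_2+r_3\ge H(Y,Z|X), \label{double}\\
r_1+r_2+\RP=H(X,Y|Z),\qquad r_3+\RS=H(Z). \label{exact}
\end{gather}
Indeed, (\ref{single}) follows from $t^+\ge0$ and $\RS\le A$, and
(\ref{double}) from $t^+\ge t$. The first identity in (\ref{exact}) is equality
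in (\ref{one}), because $H(X,Y|Z)=H(X|Y,Z)+H(Y|X,Z)+D$.

\medskip
{\it The code.} Given $\varepsilon>0$, let $\delta=\varepsilon/6$. Take five
independent random binnings $f_1,f_2,f_3,g,h$ with
$\lceil2^{n(r+\delta)}\rceil$ labels, where $r=r_1,r_2,r_3,\RS,\RP$,
respectively. The messages $\F=(F_1,F_2,F_3)$ and the keys are
\[
F_1=f_1(X^n),\quad F_2=f_2(Y^n),\quad F_3=f_3(Z^n),\qquad
\KS=g(Z^n),\quad \KP=h(X^n).
\]
The pairs $(f_1,h)$ and $(f_3,g)$ are themselves random binnings, with product
label sets. By (\ref{single})--(\ref{exact}), Lemma 2 applies to each row of
the following table.
\[
\begin{array}{c|c|c|c|c}
 & \text{decoded} & \text{labels} & \text{side information} & (a,b)\\ \hline
\text{(a)} & Y^n,\ Z^n & F_2,\ F_3 & X^n & (r_2,\ r_3)\\
\text{(b)} & X^n,\ Z^n & F_1,\ F_3 & Y^n & (r_1,\ r_3)\\
\text{(c)} & X^n,\ Y^n & (F_1,\KP),\ F_2 & Z^n & (r_1+\RP,\ r_2)\\
\text{(d)} & Z^n & (F_3,\KS) & \text{none} & (r_3+\RS,\ 0)
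\end{array}
\]
For each $n$, fix the five maps so that the sum of the four error probabilities
is at most its average, and hence exponentially small. The scheme is now
deterministic. By (a) and (b), terminals ${\cal X}$ and ${\cal Y}$ recover all
the observations, and with them both keys. Terminal ${\cal Z}$ computes $\KS$
directly.

\medskip
{\it Secrecy and uniformity.} Decoders (c) and (d) serve only in the analysis.
Apply Fano's inequality and the chain rule first to (c), recalling that $F_3$
is a function of $Z^n$, and then to (d) followed by (c):
\begin{align*}
nH(X,Y|Z)-o(n)&\le H(F_1,F_2,\KP|Z^n)\le H(F_1)+H(F_2)+H(\KP|\F,Z^n),\\
nH(X,Y,Z)-o(n)&\le H(\F,\KS,\KP)\le H(\F)+H(\KP)+H(\KS|\F).
\end{align*}
Each label set has logarithmic size at most $n(r+\delta)+1$. By (\ref{exact}),
it follows that
\begin{align*}
n(\RP-2\delta)-o(n)&\le H(\KP|\F,Z^n)\le H(\KP)\le\log|{\cal K}_{\cal P}|
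\le n(\RP+\delta)+1,\\
n(\RS-4\delta)-o(n)&\le H(\KS|\F)\le H(\KS)\le\log|{\cal K}_{\cal S}|
\le n(\RS+\delta)+1.
\end{align*}
The two ends of each line differ by at most $5n\delta+o(n)$, which is less than
$n\varepsilon$ for large $n$. This gives (\ref{sk}), (\ref{pk}) and the
required key entropies. \done

\subsection{Proof of Theorem 3}

The first assertion combines Theorems 1 and 2. The pair $(\mu,0)$ satisfies
(\ref{region}). So does $(m,D)$, by $m\le A$ and (\ref{one}). The constraints
are linear, so with $\lambda=\RP/D\in[0,1]$ they hold at
$(1-\lambda)(\mu,0)+\lambda(m,D)=(\mu-(\mu-m)\lambda,\RP)$. They still hold
when the first coordinate is lowered, which proves (i). If $\mu=B$, then
$\RS+\RP\le B$ implies $\RS\le B\le A$ and $2\RS+\RP\le2B\le2C$, which proves
(ii). \done

\subsection{Strong Secrecy}\label{strong}

We shorten the keys of Theorem 2, with no further communication, so that
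(\ref{sk}) and (\ref{pk}) hold with $\varepsilon$ in place of $n\varepsilon$.
The device is to reduce a guessing rank modulo $M$, which is used for another
purpose in \cite{BHL17}.

\medskip
{\bf Lemma 3}: For each value $w$ of $W$, number the values of $K$ as
$1,2,\ldots$ in order of nonincreasing $P(k|w)$. Let $N$, the {\it rank of $K$
given $W$}, be the number that $K$ receives. Then for every integer $M\ge1$,
\[
\log M-H(N\bmod M\,|\,W)\le\Pr\{N\le M\}\log M.
\]

{\it Proof:} Fix $w$. Let $p_1\ge p_2\ge\cdots$ be the conditional
probabilities, padded with zeros, and let $\theta=\sum_{l>M}p_l$. For
$1\le j\le M$ and $i\ge0$, we have
$Mp_{iM+j}\ge p_{(i+1)M+1}+\cdots+p_{(i+2)M}$. Summing over $i$ shows that each
residue has probability at least $\theta/M$. The law of the residue is thus a
mixture that gives weight $\theta$ to the uniform law. By concavity, its
entropy is at least $\theta\log M$. Now average over $w$. \done

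Let $N_{\cal S}$ be the rank of $\KS$ given $\F$, and $N_{\cal P}$ the rank of
$\KP$ given $(\F,Z^n)$. The new keys are $N_{\cal S}\bmod M_{\cal S}$ and
$N_{\cal P}\bmod M_{\cal P}$, where
$M_{\cal S}=\lceil2^{n(\RS-5\delta)}\rceil$ and
$M_{\cal P}=\lceil2^{n(\RP-5\delta)}\rceil$. Their intended holders can recover
them, since ${\cal X}$ and ${\cal Y}$ recover $Z^n$. If $\RS$ or $\RP$ is at
most $5\delta$, the corresponding key is constant and meets all the
requirements. Otherwise, by Lemma 3, it suffices to show that the corresponding
event $\{N\le M\}$ has exponentially small probability.

If $N_{\cal P}\le M_{\cal P}$ and decoder (c) is correct, then $(X^n,Y^n)$ is
determined by $(Z^n,F_1,F_2,N_{\cal P})$. By (\ref{exact}), it lies in a set of
size $O(2^{n(H(X,Y|Z)-3\delta)})$ that depends only on $Z^n$. If
$N_{\cal S}\le M_{\cal S}$ and decoders (c) and (d) are correct, then
$(X^n,Y^n,Z^n)$ is determined by $(\F,\KP,N_{\cal S})$, and so lies in a fixed
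set of size $O(2^{n(H(X,Y,Z)-\delta)})$. Finally, for any i.i.d.\ pair, a set
of size $O(2^{n(H(U|W)-\delta)})$ depending only on $W^n$ contains $U^n$ with
probability at most
\[
\Pr\big\{P(U^n|W^n)>2^{-n(H(U|W)-\delta/2)}\big\}+O(2^{-n\delta/2}).
\]
This is exponentially small by Hoeffding's inequality. The decoding errors are
exponentially small too, and the claim follows. \done

\section{Discussion}

The three shapes of the region in \cite{YeNar05,ZLLW14} all come from
(\ref{one}). As $\RS$ grows, terminal ${\cal Z}$ says less. Once $\RS$ passes
$I(Y\wedge Z)$, terminal ${\cal X}$ makes up the shortfall for ${\cal Y}$, and
once it passes $I(X\wedge Z)$, terminal ${\cal Y}$ does the same for
${\cal X}$. Each additional bit that they send costs one bit of PK. This
accounts for the slopes $0$, $-1$ and $-2$ of the boundary. The earlier cases
record only how many of these slopes appear before $\RP$ reaches $0$ or $\RS$
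reaches $A$, and which of these two happens first.

In \cite{ZLLW14}, the combined rates of bins and keys lie just below the
entropies in (\ref{exact}). The analysis there requires, besides Slepian--Wolf
decoding, a lemma on the equivocation left by a random binning, a lemma on
uniformity, and several leakage estimates averaged over the code. With rates
just above those entropies, rows (c) and (d) of the table take the place of all
three. The SK-capacity $\min\{A,B,C\}$ and the PK-capacity $D$ are inputs to
the earlier proofs, even in the case $\mu=B$. Here they are obtained from
Theorem 3 by setting $\RP=0$ and $\RS=0$, respectively.

\end{document}
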